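\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Op}{\operatorname{Op}^w}
\def\triple{|\hspace{-0.4mm}|\hspace{-0.4mm}|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[On the linearized Landau and Boltzmann operators]
{Zeros of Legendre polynomials and functional calculus for the linearized Landau and Boltzmann operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Morimoto, Pravda-Starov and Xu proved that, for Maxwellian molecules, the linearized non-cutoff Boltzmann operator is a fractional power of the linearized Landau operator, up to a bounded and invertible positive factor. We give a short elementary proof of this theorem, with explicit constants. It rests on factoring one polynomial over its real zeros and requires no asymptotic analysis of special functions.
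\end{abstract}

\maketitle

\section{Introduction}

In the kinetic theory of rarefied gases, the density $f(t,x,v)$ of particles with position $x\in\rr^3$ and velocity $v\in\rr^3$ solves the Boltzmann equation $\partial_tf+v\cdot\nabla_xf=Q_B(f,f)$, see \cite{Ce}. The collision operator is
$$Q_B(g,f)(v)=\int_{\rr^3}\int_{\SSS^2}|v-v_*|^{\gamma}\,b(\cos\theta)\big(g(v'_*)f(v')-g(v_*)f(v)\big)\,d\sigma\,dv_*,$$
where $\gamma>-3$ and
$$v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=v+v_*-v',\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .$$
The angular factor $b\geq0$ is supported in $0\le\theta\le\frac\pi2$ and is integrable away from $\theta=0$. We assume that, for some $0<s<1$,
\begin{equation}\label{sing}
\sin\theta\ b(\cos\theta)\approx\theta^{-1-2s}\quad\text{as }\theta\to0_+,
\end{equation}
where $X\approx Y$ means that $C^{-1}Y\le X\le CY$ for a constant $C>0$. The molecules are called Maxwellian when $\gamma=0$. In that case, concentrating the collisions at $\theta=0$ leads to the Landau operator
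$$Q_L(g,f)(v)=\nabla_v\cdot\int_{\rr^3}a(v-v_*)\big(g(v_*)\nabla f(v)-\nabla g(v_*)f(v)\big)\,dv_*,$$
with $a(z)=|z|^2\Id-z\otimes z$. Linearization at $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ produces the operators
$$\mathscr L_Jf=-\mu^{-1/2}\big(Q_J(\mu,\mu^{1/2}f)+Q_J(\mu^{1/2}f,\mu)\big),\qquad J=B,L.$$
They are symmetric in $L^2=L^2(\rr^3)$ on the Schwartz space $\mathscr S(\rr^3)$. We write $\mathbf P$ for the orthogonal projection onto their common kernel, the space $\mathcal N$ of collisional invariants spanned by $\mu^{1/2}$, $v_j\mu^{1/2}$ and $|v|^2\mu^{1/2}$.

The singularity \eqref{sing} makes $\mathscr L_B$ an anisotropic diffusion of order $2s$. Norms equivalent to its Dirichlet form were found by Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY} and by Gressman and Strain \cite{GS}. Lerner, Morimoto, Pravda-Starov and Xu \cite{LMPX} then identified the operator itself: when $\gamma=0$, it equals $\mathscr L_L^s$ up to a bounded and invertible positive factor. Their proof starts from the integral formula of Wang Chang and Uhlenbeck \cite{WU} for the eigenvalues of $\mathscr L_B$, which involves the Legendre polynomials $P_l$. The integral is cut into three terms, and two of them are analysed through Hilb's asymptotic formula, the Bessel function $J_0$ and several passages to the limit, according to the relative size of the two indices. Related coercive estimates were later obtained for more general kernels, by symbolic calculus in \cite{AHL} and uniformly in an angular cutoff in \cite{HZ}.

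The closest tools to ours are pointwise inequalities for $P_l$. Glangetas and Li \cite{GL} combine the bound $1-P_l(\cos(\theta/l))=O(\theta^2)$ with another three-term splitting to estimate the eigenvalues for Debye--Yukawa potentials. An upper bound for $1-P_{2l}$ due to Imbert, Silvestre and Villani is recalled and refined in \cite{CHZ}. The two-sided bound $1-P_l(\cos\theta)\approx(l\theta)^2$ for small $l\theta$ is familiar in approximation theory, see e.g.\ \cite{DD}.

In this note we give a short proof of the theorem of \cite{LMPX}. The Boltzmann eigenvalue with indices $(n,l)$ is an integral of the polynomial $p(x)=x^{2n+l}P_l(x)$, and we keep this polynomial in one piece. Its zeros are all real and less than $1$, so that
$$1-\Lambda t\le p(1-t)\le e^{-\Lambda t}\quad\text{for }0\le t\le\frac1\Lambda,\qquad \Lambda=p'(1).$$
Apart from a few low modes, $2\Lambda$ is exactly the Landau eigenvalue. The integrand is therefore of size $\Lambda\theta^2$ up to the angle $\Lambda^{-1/2}$ and is bounded beyond it, and the theorem follows by integrating a power of $\theta$. This treats both indices at once, with no asymptotic regimes to distinguish.

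The statements below are those of \cite{LMPX}, and only the proof is claimed as new. Its ingredients are classical: Weierstrass's product inequality, and the device of Euler and Rayleigh of reading a sum over the zeros from a Taylor coefficient. We know of no earlier use of them for this operator. No lemma of \cite{LMPX} is used. Like that paper, we quote the formula of \cite{WU} and, for the extension to $\gamma\neq0$ only, the norm equivalences of \cite{AMUXY}.

\section{Statements of the main results}

Until Theorem~\ref{general} we take $\gamma=0$. Let $\mathcal H=-\Delta_v+\frac{|v|^2}{4}$ be the harmonic oscillator and $\Delta_{\SSS^2}=\nabla_v\cdot(a(v)\nabla_v)$ the spherical Laplacian. For $n,l\ge0$ and $|m|\le l$, set
$$\varphi_{n,l,m}(v)=c_{n,l}\,|v|^l\,L_n^{[l+\frac12]}\Big(\frac{|v|^2}{2}\Big)\,Y_l^m\Big(\frac{v}{|v|}\Big)\,\mu^{1/2}(v),$$
where $L_n^{[l+\frac12]}$ are the Laguerre polynomials, $Y_l^m$ the real spherical harmonics and $c_{n,l}>0$ normalizing constants. These functions form the classical orthonormal basis of $L^2$ in which
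\begin{equation}\label{basis}
\mathcal H\varphi_{n,l,m}=\Big(2n+l+\frac32\Big)\varphi_{n,l,m},\qquad -\Delta_{\SSS^2}\varphi_{n,l,m}=l(l+1)\varphi_{n,l,m}.
\end{equation}
The function $\mu^{-1/2}\varphi_{n,l,m}$ is a polynomial of degree $2n+l$, orthogonal in $L^2(\mu\,dv)$ to all polynomials of lower degree. The space $\mathcal N$ is spanned by the $\varphi_{n,l,m}$ with $n+l\le1$. We put
$$\Lambda=\Lambda(n,l)=2n+l+\frac{l(l+1)}{2}.$$
The Landau spectrum is known, see \cite[Proposition~2.1]{LMPX} and the earlier work \cite{Vi}. We include a brief derivation.

\begin{proposition}\label{landau}
We have $\mathscr L_L\varphi_{n,l,m}=\lambda_L(n,l)\varphi_{n,l,m}$, where $\lambda_L(n,l)=0$ if $n+l\le1$, $\lambda_L(0,2)=12$, and $\lambda_L(n,l)=2\Lambda(n,l)$ otherwise. In particular,
\begin{equation}\label{LL}
2\Lambda\le\lambda_L(n,l)\le3\Lambda\quad\text{when }n+l\ge2.
\end{equation}
\end{proposition}

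We turn to the Boltzmann operator. For $0<\theta\le\frac\pi4$, let
$$\beta(\theta)=4\pi\, b(\cos2\theta)\sin2\theta,$$
and let
$$p(x)=x^{2n+l}P_l(x),\qquad F(\theta)=1+\delta_{n,0}\delta_{l,0}-p(\cos\theta)-p(\sin\theta).$$
The formula of Wang Chang and Uhlenbeck \cite{WU} (see also \cite{Bo,Ce}) states that, when $\beta$ is integrable, $\mathscr L_B$ is bounded on $L^2$ and
\begin{equation}\label{WCU}
\mathscr L_B\varphi_{n,l,m}=\lambda_B(n,l)\varphi_{n,l,m},\qquad \lambda_B(n,l)=\int_0^{\pi/4}\beta(\theta)F(\theta)\,d\theta .
\end{equation}
The identities \eqref{WCU} persist under \eqref{sing}, as we check in Section~\ref{noncutoff}. The main theorem compares the two sequences of eigenvalues.

\begin{theorem}\label{main}
Assume \eqref{sing}. There is a constant $c_0>0$, depending only on $b$, such that for all $n,l\ge0$,
$$\frac1{c_0}\lambda_L(n,l)^s\le\lambda_B(n,l)\le c_0\,\lambda_L(n,l)^s$$
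and
$$\frac1{c_0}\le\frac{1+\lambda_B(n,l)}{1+(2n+l)^s+l^s(l+1)^s}\le c_0 .$$
\end{theorem}

Define $A\varphi_{n,l,m}=\lambda_B(n,l)\lambda_L(n,l)^{-s}\varphi_{n,l,m}$ for $n+l\ge2$, and $A=\Id$ on $\mathcal N$. By \eqref{basis}, the joint eigenvalues of $\mathcal H$ and $\Delta_{\SSS^2}$ determine $(n,l)$, so $A$ is a function of these two commuting operators. Taking $c_0\geq1$ in Theorem~\ref{main}, we obtain its operator form.

\begin{theorem}\label{operator}
For Maxwellian molecules, there is a self-adjoint operator $A=\alpha(\mathcal H,\Delta_{\SSS^2})$ on $L^2$, with $c_0^{-1}\Id\le A\le c_0\Id$, such that
$$\mathscr L_B=\alpha(\mathcal H,\Delta_{\SSS^2})\,\mathscr L_L^s.$$
\end{theorem}

Next, consider the norm
$$N(f)^2=\|\mathcal H^{s/2}f\|_{L^2}^2+\|(-\Delta_{\SSS^2})^{s/2}f\|_{L^2}^2 .$$
In the basis $(\varphi_{n,l,m})$ it is given by the weights $(2n+l+\frac32)^s+l^s(l+1)^s$. By Theorem~\ref{main} and \eqref{LL}, these weights are comparable to $1+\lambda_B(n,l)$ for all $n,l$, and to $\lambda_B(n,l)$ for $n+l\ge2$. Parseval's identity then gives the coercive estimates.

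\begin{theorem}\label{coercive}
For Maxwellian molecules and all $f\in\mathscr S(\rr^3)$,
$$(\mathscr L_Bf,f)_{L^2}+\|f\|_{L^2}^2\approx N(f)^2,\qquad (\mathscr L_Bf,f)_{L^2}\approx N\big((1-\mathbf P)f\big)^2 .$$
\end{theorem}

With a weight, the second estimate holds for all molecules.

\begin{theorem}\label{general}
Let $\gamma>-3$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. For all $f\in\mathscr S(\rr^3)$,
$$(\mathscr L_Bf,f)_{L^2}\approx N\big(\langle v\rangle^{\gamma/2}(1-\mathbf P)f\big)^2 .$$
\end{theorem}

In the Weyl quantization, $\Op(|\xi|^2+\frac{|v|^2}{4})=\mathcal H$ and $\Op(|v\wedge\xi|^2)=\frac32-\Delta_{\SSS^2}$. Indeed, each of the three components $q$ of $v\wedge\xi$ satisfies $\Op(q^2)=(\Op q)^2+\frac12$, and the operators $(\Op q)^2$ add up to $-\Delta_{\SSS^2}$. Since $\mathcal H\ge\frac32$, replacing $-\Delta_{\SSS^2}$ by $\frac32-\Delta_{\SSS^2}$ in $N$ gives an equivalent norm. The last two theorems therefore also hold in the phase space form given in \cite{LMPX}.

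\section{Proof of the main results}

\subsection{Proof of Proposition~\ref{landau}}
Write $\varphi_{n,l,m}=\mu^{1/2}h$ and $k=2n+l$. By \eqref{basis},
\begin{equation}\label{h}
(v-\nabla)\cdot\nabla h=kh,\qquad (v-\nabla)\cdot\big(a(v)\nabla h\big)=l(l+1)h .
\end{equation}
Since $\nabla\mu=-v\mu$ and $a(z)z=0$, the definition of $\mathscr L_L$ reads
$$\mu^{-1/2}\mathscr L_L(\mu^{1/2}h)=(v-\nabla)\cdot\int_{\rr^3}a(v-v_*)\big(\nabla h(v)-\nabla h(v_*)\big)\mu(v_*)\,dv_* .$$
If $n+l\le1$, then $\nabla h(v)-\nabla h(v_*)$ is a multiple of $v-v_*$ and the integral vanishes. In general, \eqref{h} and the identity $\int a(v-v_*)\mu(v_*)\,dv_*=2\Id+a(v)$ show that the right-hand side equals $2\Lambda h-(v-\nabla)\cdot W$, where
\begin{align*}
W(v)&=\int_{\rr^3}a(v-v_*)\nabla h(v_*)\mu(v_*)\,dv_*\\
&=\int_{\rr^3}\big[a(v-v_*)v-2(v-v_*)\big]h(v_*)\mu(v_*)\,dv_* .
\end{align*}
Here we integrated by parts, using $\sum_j\partial_ja_{ij}(z)=-2z_i$ and $a(v-v_*)v_*=a(v-v_*)v$. The bracket is the sum of $a(v_*)v$ and an affine function of $v_*$. It has degree at most two in $v_*$, so $W=0$ when $k\ge3$.

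There remains $(n,l)=(0,2)$, for which $\Lambda=5$ and $h(v)=\frac12Sv\cdot v$ with $S$ symmetric and traceless. From $\int (v_*\otimes v_*)h(v_*)\mu(v_*)\,dv_*=S$ we get $W=-Sv=-\nabla h$. By \eqref{h}, the eigenvalue is $2\Lambda+2=12$. \qed

\subsection{Proof of Theorem~\ref{main}}
We use the following properties of the Legendre polynomials (see Section~\ref{legendre}): all the zeros of $P_l$ are real and lie in $]-1,1[$, and
\begin{equation}\label{leg}
P_l(1)=1,\qquad P_l'(1)=\frac{l(l+1)}2,\qquad |P_l|\le1\ \text{ on }[-1,1].
\end{equation}

\begin{lemma}\label{key}
Let $n+l\ge2$. Then $0\le F(\theta)\le2$ for all $\theta$, and
$$\frac{1}{12}\Lambda\theta^2\le F(\theta)\le\Lambda\theta^2\quad\text{for }0\le\theta\le\Lambda^{-1/2}.$$
\end{lemma}

\begin{proof}
We have $2n+l\ge2$ and $\Lambda\ge2(n+l)\ge4$. Hence $|p(x)|\le x^2$ on $[-1,1]$, and $|F(\theta)-1|\le\cos^2\theta+\sin^2\theta=1$.

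The zeros $x_j$ of $p$, listed with multiplicity, lie in $]-1,1[$, and $p(1)=1$. Thus
$$p(1-t)=\prod_j(1-a_jt),\qquad a_j=\frac1{1-x_j}>0,\qquad \sum_ja_j=p'(1)=\Lambda .$$
For $0\le\theta\le\Lambda^{-1/2}\le\frac12$, take $t=1-\cos\theta$ and $u=\Lambda t$. Then $\frac13\theta^2\le t\le\frac12\theta^2$, so $u\le\frac12$ and every $a_jt$ lies in $[0,1]$. Numbers $y_j\in[0,1]$ satisfy $1-\sum y_j\le\prod(1-y_j)\le e^{-\sum y_j}$, whence
$$1-u\le p(\cos\theta)\le e^{-u}\le1-u+\frac{u^2}2\le1-\frac34u .$$
Moreover $|p(\sin\theta)|\le\sin^2\theta\le2t\le\frac12u$, because $\Lambda\ge4$. Therefore $\frac14u\le F(\theta)\le\frac32u$, and we conclude with $\frac13\Lambda\theta^2\le u\le\frac12\Lambda\theta^2$.
\end{proof}

We now prove the theorem. If $n+l\le1$, then $p(x)=1$ or $p(x)=x^2$, so $F=0$ and $\lambda_B=\lambda_L=0$. Both assertions are clear for these three pairs $(n,l)$.

Let $n+l\ge2$. By \eqref{sing}, there are $c_1,c_2>0$ and $\theta_0\in\,]0,\frac\pi4]$ such that
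$$c_1\theta^{-1-2s}\le\beta(\theta)\le c_2\theta^{-1-2s}\ \text{ on }]0,\theta_0],\qquad M=\int_{\theta_0}^{\pi/4}\beta(\theta)\,d\theta<+\infty .$$
Set $\delta=\theta_0\Lambda^{-1/2}\le\min(\theta_0,\Lambda^{-1/2})$. Lemma~\ref{key} gives
$$\frac{c_1}{12}\Lambda\int_0^\delta\theta^{1-2s}d\theta\le\lambda_B(n,l)\le c_2\Lambda\int_0^\delta\theta^{1-2s}d\theta+2c_2\int_\delta^{+\infty}\theta^{-1-2s}d\theta+2M .$$
Computing the integrals and using $\Lambda\ge1$, we find
\begin{equation}\label{explicit}
\frac{c_1\theta_0^{2-2s}}{24(1-s)}\,\Lambda^s\le\lambda_B(n,l)\le\Big(\frac{c_2\theta_0^{2-2s}}{2(1-s)}+\frac{c_2}{s\,\theta_0^{2s}}+2M\Big)\Lambda^s .
\end{equation}
The first assertion follows from \eqref{LL}, and the second from $\Lambda^s\approx(2n+l)^s+l^s(l+1)^s$. \qed

\subsection{Proof of Theorem~\ref{general}}
This step follows \cite{LMPX}. Write $\mathscr L_B^{(\gamma)}$ for the operator with parameter $\gamma$, and
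\begin{multline*}
\triple f\triple_\gamma^2=\iiint|v-v_*|^\gamma b(\cos\theta)\Big[\mu(v_*)\big(f(v')-f(v)\big)^2\\
+f(v_*)^2\big(\mu^{1/2}(v')-\mu^{1/2}(v)\big)^2\Big]d\sigma\,dv_*\,dv .
\end{multline*}
Propositions~2.1, 2.2 and 2.4 of \cite{AMUXY} give, for $\gamma>-3$ and $f\in\mathscr S(\rr^3)$,
\begin{gather}
(\mathscr L_B^{(\gamma)}f,f)_{L^2}\approx\triple(1-\mathbf P)f\triple_\gamma^2,\qquad \triple f\triple_\gamma\approx\triple\langle v\rangle^{\gamma/2}f\triple_0,\label{am1}\\
C^{-1}\|f\|_{L^2}\le\triple f\triple_0\le C\|\langle v\rangle^sf\|_{H^s}.\label{am2}
\end{gather}
Since $\mathcal N$ is finite-dimensional, \eqref{am2} implies $\triple\mathbf Pf\triple_0\le C'\|f\|_{L^2}$. Together with \eqref{am1}, \eqref{am2} and Theorem~\ref{coercive}, this yields
$$\triple f\triple_0^2\approx\triple(1-\mathbf P)f\triple_0^2+\|f\|_{L^2}^2\approx(\mathscr L_B^{(0)}f,f)_{L^2}+\|f\|_{L^2}^2\approx N(f)^2 .$$
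Apply this to $\langle v\rangle^{\gamma/2}(1-\mathbf P)f$ and use \eqref{am1}. \qed

\section{Miscellanea}

\subsection{Removing the angular cutoff}\label{noncutoff}
Let $\gamma=0$, and let $\mathscr L_{B,\eps}$ be the operator obtained by setting $\beta=0$ on $]0,\eps[$. Under \eqref{sing}, $\mathscr L_Bf$ is defined for $f\in\mathscr S(\rr^3)$ as the limit of $\mathscr L_{B,\eps}f$ when $\eps\to0_+$. Lemma~\ref{key} and \eqref{explicit} concern only the integrals in \eqref{WCU}. They show that the eigenvalues $\int_\eps^{\pi/4}\beta F\,d\theta$ of $\mathscr L_{B,\eps}$ increase to $\lambda_B(n,l)\le C(1+2n+l)^2$. As $\mathcal H^2f\in L^2$, dominated convergence gives
$$\mathscr L_Bf=\sum_{n,l,m}\lambda_B(n,l)\,(f,\varphi_{n,l,m})_{L^2}\,\varphi_{n,l,m}\quad\text{in }L^2 .$$

\subsection{The Legendre polynomials}\label{legendre}
By definition, $P_l(x)=\frac1{2^ll!}\frac{d^l}{dx^l}(x^2-1)^l$. Applying Rolle's theorem $l$ times shows that $P_l$ has $l$ distinct zeros in $]-1,1[$. The values of $P_l(1)$ and $P_l'(1)$ in \eqref{leg} come from the expansion
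$$(x^2-1)^l=2^l(x-1)^l+l\,2^{l-1}(x-1)^{l+1}+\cdots.$$
The bound $|P_l|\le1$ is immediate from Laplace's formula \cite[\S4.4]{Le},
$$P_l(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos\phi)^l\,d\phi .$$

\end{document}
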